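\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\cM}{\mathcal M}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cD}{\mathcal D}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\fN}{\mathfrak N}
\newcommand{\Ms}{M^{\mathrm{str}}}
\newcommand{\pcr}{p_{\mathrm{cr}}}
\newcommand{\one}{\mathbf 1}
\newcommand{\lc}{\lesssim}
\newcommand{\gc}{\gtrsim}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\sgn}{sgn}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\begin{document}

\title[Families of homogeneous curves: a short proof]
{Maximal functions for families of homogeneous curves: a short proof of the $L^p$ bounds for $p\le 2$}
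\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Guo, Roos, Seeger and Yung estimated the $L^p$ norms, $1<p\le2$, of the maximal averages and maximal Hilbert transforms along a family of homogeneous curves, such as the parabolas $(t,ut^2)$, $u\in U$, in terms of covering numbers of $U$. We give a short proof of their upper and lower bounds which uses only classical tools and has a smaller logarithmic loss.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

Fix $b>1$ and nonzero real numbers $c_+,c_-$, and put $\gamma(t)=c_\pm|t|^b$ for $\pm t\ge0$. With $u>0$ and $f\in\mathcal S(\R^2)$ associate
\begin{align*}
M^{(u)}f(x)&=\sup_{R>0}\frac1R\int_0^R|f(x_1-t,x_2-u\gamma(t))|\,dt,\\
H^{(u)}f(x)&=p.v.\int_\R f(x_1-t,x_2-u\gamma(t))\,\frac{dt}t .
\end{align*}
The objects of study are
\[
\cM^Uf=\sup_{u\in U}M^{(u)}f,\qquad \cH^Uf=\sup_{u\in U}|H^{(u)}f|,
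\]
where $\emptyset\ne U\subset(0,\infty)$. All constants may depend on $b$ and $c_\pm$.

In the range $2<p<\infty$, Marletta and Ricci \cite{MR} proved that $\cM^U$ is always bounded on $L^p$. Guo, Roos, Seeger and Yung \cite{GRSY1} found that in the same range the norm of $\cH^U$ is comparable to $\sqrt{\log\fN(U)}$, with
\[
\fN(U)=1+\#\{n\in\Z: U\cap[2^n,2^{n+1}]\ne\emptyset\};
\]
see Wan \cite{Wan} for higher dimensions. For $p\le2$ the fine structure of $U$ matters, as it does for spherical means \cite{SWW}. Let $N(E,\delta)$ be the least number of intervals of length $\delta$ that cover $E$. Write $U^r=r^{-1}U\cap[1,2]$ and, for $0<\delta<1$,
\begin{gather*}
\cK_p(U,\delta)=\delta^{1-1/p}\sup_{r>0}N(U^r,\delta)^{1/p},\\
\pcr(U)=1+\limsup_{\delta\to0}\frac{\log\sup_{r>0}N(U^r,\delta)}{\log(1/\delta)}.
\end{gather*}
The following two theorems are due to Guo, Roos, Seeger and Yung \cite{GRSY2}. Our purpose is to prove them more simply.

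\begin{thm}\label{thmM}
For $1<p\le2$ and $\eps>0$,
\[
c_p\sup_{0<\delta<1}\cK_p(U,\delta)\le\|\cM^U\|_{L^p\to L^p}
\le C_{p,\eps}\sup_{0<\delta<1}\delta^{-\eps}\cK_p(U,\delta).
\]
In particular, this norm is finite when $p>\pcr(U)$ and infinite when $p<\pcr(U)$.
\end{thm}

\begin{thm}\label{thmH}
For $1<p\le2$ and $\eps>0$,
\begin{align*}
\|\cH^U\|_{L^p\to L^p}&\le C_p\sqrt{\log\fN(U)}+C_{p,\eps}\sup_{0<\delta<1}\delta^{-\eps}\cK_p(U,\delta),\\
\|\cH^U\|_{L^p\to L^p}&\ge c_p\sqrt{\log\fN(U)}+c_p\sup_{0<\delta<1}\cK_p(U,\delta).
\end{align*}
In particular, this norm is infinite when $p<\pcr(U)$, while for $p>\pcr(U)$ it is finite exactly when $\fN(U)$ is.
\end{thm}

The statements about $\pcr(U)$ follow from the inequalities: $\cK_p(U,\delta)$ is $O(\delta^\eps)$ for some $\eps>0$ if $p>\pcr(U)$, and is unbounded if $p<\pcr(U)$. The upper bounds follow by summing a geometric series in the next theorem, which is stated in terms of
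\[
\cD_p(U)=\Big(\sum_{\ell\ge1}\cK_p(U,2^{-\ell})^{p/2}\Big)^{2/p}.
\]

\begin{thm}\label{thmD}
Let $1<p\le2$ and $\Lambda=(p-1)^{-1}$. With $C$ independent of $p$ and $U$,
\begin{align}
\|\cM^U\|_{L^p\to L^p}&\le C\Lambda^6\cD_p(U),\label{MD}\\
\|\cH^U\|_{L^p\to L^p}&\le C\Lambda^5\sqrt{\log\fN(U)}+C\Lambda^7\cD_p(U).\label{HD}
\end{align}
Furthermore, if $\vartheta_{p,\ell}=\Lambda^{10/p-3}$ for $\ell\le\Lambda$ and $\vartheta_{p,\ell}=\ell^{7(2/p-1)}$ for $\ell>\Lambda$, then
\begin{equation}\label{compare}
\Lambda^6\cD_p(U)\le C\,\Sigma,\qquad \Sigma:=\sum_{\ell\ge1}\vartheta_{p,\ell}\,\cK_p(U,2^{-\ell}).
\end{equation}
\end{thm}

The sharpest result of \cite{GRSY2}, Theorem 1.3 there, bounds the two norms by $C\Sigma$ and $C\Lambda^7\sqrt{\log\fN(U)}+C\Lambda^2\Sigma$, respectively. It is thus contained in Theorem \ref{thmD}. We also see that $\delta^{-\eps}$ may be replaced by $(\log(2/\delta))^A$ for any $A>2/p$, whereas \cite{GRSY2} requires $A>14/p-6$.

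The argument of \cite{GRSY2} has three parts, each of which is shortened here.

(a) The oscillatory terms are treated in \cite{GRSY2} by a bootstrap argument for an auxiliary bilinear maximal operator with $\ell^p$ weights. The outcome is efficient only for $p$ near $1$. It is then interpolated with an $L^2$ bound, starting from an exponent that depends on the frequency. We apply the bootstrap to the maximal function itself, at the given $p$. Its truncated norm $B$ satisfies
\[
B\le C_p+C_p\,\cD_p(U)^{p/2}B^{1-p/2},
\]
and the estimate that shows this also controls the Hilbert transforms. The auxiliary operator, the weights and the second interpolation are not needed.

(b) The upper bound $\sqrt{\log\fN(U)}$ for the nonoscillatory term is imported in \cite{GRSY2} from \cite{GRSY1}. There it rests on the Chang--Wilson--Wolff inequality \cite{CWW}, a comparison of martingale and Littlewood--Paley square functions, and a Cotlar inequality. We obtain it from a telescoping sum and the Calder\'on--Zygmund theorem.

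(c) The matching lower bound is also imported from \cite{GRSY1}. We give a direct construction which needs no estimate for the multiplier of $H^{(1)}$ beyond boundedness and continuity.

No result of \cite{GRSY1,GRSY2} is used, but the ideas have well known sources. Our frequency decomposition and the discretization of $U$ follow those papers and \cite{SWW}. The bootstrap is that of Nagel, Stein and Wainger \cite{NSW}, in the form due to Christ \cite{Car}; see also \cite{DR}, and \cite[\S2]{MSZ} for a closely related abstract version. The reduction of a $\sqrt{\log N}$ bound to a square function goes back to Grafakos, Honz\'ik and Seeger \cite{GHS}, and the comparison of a symbol with its restriction to an axis is taken from \cite{GHLR,GRSY1}. The telescoping in \S\ref{sec:smooth} is Pisier's argument for martingales in uniformly convex spaces \cite{Pis}, and Lemma \ref{haar} is an elementary instance of vector-valued Littlewood--Paley--Stein theory \cite{MTX}. The tree in \S\ref{sec:lower} is Karagulyan's \cite{Kar}.

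\medskip
\noindent\emph{Structure of the paper.} In \S\ref{sec:red} we deduce Theorem \ref{thmD} from two estimates. The oscillatory one is proved in \S\ref{sec:osc}, which completes the upper bound for $\cM^U$, and the nonoscillatory one in \S\ref{sec:smooth}. The lower bounds are in \S\ref{sec:lower}.

\section{Basic reductions}\label{sec:red}

Throughout, $1<p\le2$ and $\Lambda=(p-1)^{-1}\ge1$. Implicit constants do not depend on $p$, on $U$, or on any of the indices.

We use van der Corput's lemma, the Riesz--Thorin theorem for the spaces $L^p(\ell^q)$, and the following classical facts; see \cite[Chapters 5 and 6]{Gra}.
\begin{itemize}
\item[(CZ)] Let $X,Y$ be finite-dimensional normed spaces and let $K$ belong to $L^1(\R;\mathcal L(X,Y))$. Suppose that convolution with $K$ has norm at most $A$ from $L^2(X)$ to $L^2(Y)$, and that $\int_{|x|>2|y|}\|K(x-y)-K(x)\|\,dx\le A$ for all $y$. Then its norm from $L^p(X)$ to $L^p(Y)$ is at most $C\Lambda A$, with $C$ absolute.
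\item[(LP)] Fix $\beta\in C_c^\infty(\R\setminus\{0\})$ and $\lambda>1$. Let $P_k$ have multiplier $\beta(c\lambda^{-k}\xi_i)$, where $c>0$ and $i\in\{1,2\}$. The maps $f\mapsto(P_kf)_k$, from $L^p$ to $L^p(\ell^2)$, and $(f_k)\mapsto\sum_kP_kf_k$, from $L^p(\ell^2)$ to $L^p$, have norm $O(\Lambda)$ uniformly in $c$. This also holds for functions with values in a Hilbert space. The Hilbert transform in $x_i$ has norm $O(\Lambda)$ on $L^p$.
\item[(FS)] The strong maximal operator $\Ms$ on $\R^2$ has norm $O(\Lambda^2)$ on $L^p$ and on $L^p(\ell^2)$. (Apply the Fefferman--Stein inequality in each variable.)
\end{itemize}
Recall also that if $z$ is a Schwartz function, then the operators with multipliers $z(r_1\xi_1,r_2\xi_2)$, $r_1,r_2>0$, are pointwise dominated by $C\Ms$, where $C$ is controlled by a Schwartz seminorm of $z$.

For the upper bounds we may take $U$ finite. Indeed, $M^{(u)}f(x)$ and $|H^{(u)}f(x)|$ are lower semicontinuous in $u$, so the suprema may be restricted to a countable dense subset of $U$. Monotone convergence then applies, as $\fN$ and $\cK_p$ increase with $U$. We abbreviate $K_\ell=\cK_p(U,2^{-\ell})$ and $\cD=\cD_p(U)$. Note that $\cD\ge K_1\ge1/2$.

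Choose an even, nonnegative $\chi\in C_c^\infty(\{1/2<|t|<2\})$ such that $\sum_{j\in\Z}\chi(2^jt)=1$ for $t\ne0$. Define measures $\tau,\sigma$ by
\[
\langle\tau,f\rangle=\int f(t,\gamma(t))\chi(t)\frac{dt}{|t|},\qquad
\langle\sigma,f\rangle=\int f(t,\gamma(t))\chi(t)\frac{dt}{t}.
\]
For a bounded function $q$ define $T_j^u[q]$ by
\[
\widehat{T_j^u[q]f}(\xi)=q(2^{-j}\xi_1,2^{-jb}u\xi_2)\widehat f(\xi).
\]
Then $T_j^u[\widehat\tau]$ is convolution with a positive measure $\tau_j^u$, and
\[
M^{(u)}f\lc\sup_{j\in\Z}\tau_j^u*|f|,\qquad H^{(u)}f=\sum_{j\in\Z}T_j^u[\widehat\sigma]f.
\]
We have $|\widehat\sigma(\xi)|\lc\min(|\xi|,|\xi|^{-1/2})$, by cancellation and van der Corput's lemma. Hence the multiplier $m(\xi)=\sum_j\widehat\sigma(2^{-j}\xi_1,2^{-jb}\xi_2)$ of $H^{(1)}$ is bounded and continuous on $\R^2\setminus\{0\}$, and the series converges absolutely and boundedly. The homogeneity of $\gamma$ gives
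\begin{equation}\label{hom}
m(r\xi_1,r^b\xi_2)=m(\xi)\qquad(r>0,\ \xi\ne0).
\end{equation}

Let $\omega\in C_c^\infty(\R\setminus\{0\})$ equal $1$ near $\{-\gamma'(t):t\in\supp\chi\}$. The function $\zeta(\xi)=\chi(|\xi|)\omega(\xi_1/\xi_2)$ is smooth, and its support is compact and misses both axes. Decompose
\[
\widehat\tau=\sum_{\ell\ge0}\rho_\ell,\quad \widehat\sigma=\sum_{\ell\ge0}\mu_\ell,\qquad
\rho_\ell=\zeta(2^{-\ell}\cdot)\widehat\tau,\quad \mu_\ell=\zeta(2^{-\ell}\cdot)\widehat\sigma\quad(\ell\ge1).
\]
For $|\xi|\ge2$, the remainders $\rho_0$ and $\mu_0$ contain the factor $1-\omega(\xi_1/\xi_2)$. On its support, $|\xi_1+\gamma'(t)\xi_2|\gc|\xi|$ for $t\in\supp\chi$. Integration by parts shows that $\rho_0$ and $\mu_0$ are Schwartz functions. In particular,
\begin{equation}\label{low}
|T_j^u[\rho_0]f|\lc\Ms f.
\end{equation}
Put $S^{(u)}=\sum_{j\in\Z}T_j^u[\mu_0]$.

\begin{lem}\label{smooth}
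For $f\in\mathcal S(\R^2)$,
\[
\big\|\max_{u\in U}|S^{(u)}f|\big\|_p\lc\Lambda^5\sqrt{\log\fN(U)}\,\|f\|_p.
\]
\end{lem}

Now fix $J\in\mathbb N$, and let $B$ be the $L^p$ operator norm of
\[
f\mapsto\max_{u\in U}\max_{|j|\le J}\tau_j^u*|f|.
\]
It is finite, since only finitely many measures occur.

\begin{prop}\label{osc}
Let $\ell\ge1$ and $E_\ell=\Lambda^2K_\ell^{p/2}(\Lambda^2B)^{1-p/2}$. For $f\in\mathcal S(\R^2)$,
\begin{align}
\Big\|\max_{u\in U}\max_{|j|\le J}|T_j^u[\rho_\ell]f|\Big\|_p&\lc E_\ell\|f\|_p,\label{oscM}\\
\Big\|\max_{u\in U}\Big|\sum_{|j|\le J}T_j^u[\mu_\ell]f\Big|\Big\|_p&\lc\Lambda E_\ell\|f\|_p.\label{oscH}
\end{align}
\end{prop}

\begin{proof}[Proof of Theorem \ref{thmD}, given these two estimates]
We may assume $\cD<\infty$. To compute $B$ it suffices to test on nonnegative Schwartz functions. So \eqref{low} and \eqref{oscM} yield
\[
B\lc\Lambda^2+\sum_{\ell\ge1}E_\ell=\Lambda^2+\Lambda^{4-p}\cD^{p/2}B^{1-p/2}.
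\]
Since $B<\infty$, it follows that $B\lc\Lambda^2+\Lambda^{8/p-2}\cD\lc\Lambda^6\cD$. Letting $J\to\infty$ proves \eqref{MD}. Inserting the bound for $B$ into $E_\ell$, we get
\[
\sum_{\ell\ge1}E_\ell\lc\Lambda^2\cD^{p/2}(\Lambda^8\cD)^{1-p/2}\le\Lambda^6\cD.
\]
As $H^{(u)}=S^{(u)}+\sum_{\ell\ge1}\sum_jT_j^u[\mu_\ell]$, inequality \eqref{HD} follows from Lemma \ref{smooth}, \eqref{oscH} and Fatou's lemma.

For \eqref{compare} put $\theta=2/p-1$ and $w_\ell=\max(\ell,\Lambda)^7$. Then $w_\ell^\theta\le\vartheta_{p,\ell}$ and $\sum_\ell w_\ell^{-1}\le3\Lambda^{-6}$. By H\"older's inequality,
\[
\cD\le\Big(\sum_{\ell\ge1}w_\ell^{-1}\Big)^{\theta}\sum_{\ell\ge1}w_\ell^\theta K_\ell\le3\Lambda^{-6\theta}\Sigma.
\]
Finally, $\Lambda^{6(1-\theta)}\le\Lambda^{12/\Lambda}\lc1$.
\end{proof}

\section{Proof of Proposition \ref{osc}}\label{sec:osc}

Fix $\ell\ge1$. The index $j$ ranges over $|j|\le J$. Starting with $\min U$, select at each step the least element of $U$ exceeding $1+2^{-\ell}$ times the previous choice. This produces a set $V\subset U$ with
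\[
U\subset\bigcup_{v\in V}[v,(1+2^{-\ell})v].
\]
The points of $r^{-1}V\cap[1,2]$ lie in $U^r$ and are more than $2^{-\ell}$ apart. Therefore, if $n(v)\in\Z$ is defined by $1\le2^{-bn(v)}v<2^b$, we have
\begin{equation}\label{count}
\#\{v\in V:n(v)=n\}\lc\sup_{r>0}N(U^r,2^{-\ell})=2^{\ell(p-1)}K_\ell^p.
\end{equation}

Let $\cQ$ be the collection of the multipliers
\[
\nu(\xi_1,s\xi_2)\quad\text{and}\quad2^{-\ell}\partial_s[\nu(\xi_1,s\xi_2)],\qquad
\nu\in\{\rho_\ell,\mu_\ell\},\quad1\le s\le1+2^{-\ell}.
\]
Both parts of the proposition come from one square function estimate.

\begin{lem}\label{square}
Uniformly in $q\in\cQ$,
\[
\Big\|\Big(\sum_{v\in V}\sum_j|T_j^v[q]f|^2\Big)^{1/2}\Big\|_p\lc E_\ell\|f\|_p.
\]
\end{lem}

\begin{proof}
We can write
\[
q(\xi)=\int e^{-i(t\xi_1+\gamma(t)\xi_2)}z(t,2^{-\ell}\xi)\,\chi(t)\frac{dt}{|t|},
\]
where, up to a factor $\sgn t$, the amplitude $z(t,\eta)$ is either
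\[
\zeta(\eta_1,s\eta_2)\,e^{-i2^\ell(s-1)\gamma(t)\eta_2}
\]
or $2^{-\ell}\partial_s$ of this expression. Since $0\le2^\ell(s-1)\le1$, each derivative of $z$ in $(t,\eta)$ is uniformly bounded for $t\in\supp\chi$. The $\eta$-supports lie in a fixed compact set that misses the axes. Consequently,
\begin{equation}\label{dom}
|T_j^v[q]g|\lc\tau_j^v*\Ms g,
\end{equation}
and the kernel of $q$ has $L^1$ norm $O(1)$. Van der Corput's lemma gives $|q|\lc2^{-\ell/2}$, so that
\begin{equation}\label{single}
\|T_j^v[q]g\|_p\lc2^{-\ell(1-1/p)}\|g\|_p.
\end{equation}

Consider the linear map between finite families of functions
\[
(g_{j,n})_{j,\,n\in n(V)}\longmapsto\big(T_j^v[q]g_{j,n(v)}\big)_{j,\,v\in V}.
\]
Its norm on $L^p(\ell^p)$ is $O(K_\ell)$, by \eqref{count} and \eqref{single}. By \eqref{dom}, all entries of the image are bounded by a constant times
\[
\max_{v\in U}\max_j\tau_j^v*\Ms\big(\max_{j',n}|g_{j',n}|\big),
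\]
so its norm on $L^p(\ell^\infty)$ is $O(\Lambda^2B)$. By interpolation, its norm on $L^p(\ell^2)$ is $O(K_\ell^{p/2}(\Lambda^2B)^{1-p/2})$.

On the support of the multiplier of $T_j^v[q]$ we have $|\xi_1|\approx2^{j+\ell}$ and $|\xi_2|\approx2^{b(j-n(v))+\ell}$. Hence
\begin{equation}\label{repro}
T_j^v[q]=P_j^{(1)}T_j^v[q]=T_j^v[q]P_j^{(1)}P^{(2)}_{j-n(v)},
\end{equation}
where $P_k^{(1)}$ and $P_k^{(2)}$ have multipliers $\beta(2^{-k-\ell}\xi_1)$ and $\beta(2^{-bk-\ell}\xi_2)$, with a suitable fixed $\beta\in C_c^\infty(\R\setminus\{0\})$. Take $g_{j,n}=P_j^{(1)}P_{j-n}^{(2)}f$. By (LP) in each variable, this family has $L^p(\ell^2)$ norm $O(\Lambda^2\|f\|_p)$. The lemma follows.
\end{proof}

For $F\in C^1(0,\infty)$, the fundamental theorem of calculus gives
\[
\max_{u\in U}|F(u)|\le\max_{v\in V}|F(v)|+2^\ell\int_1^{1+2^{-\ell}}\max_{v\in V}\big|2^{-\ell}\partial_s[F(sv)]\big|\,ds.
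\]
Apply this to $F(u)=T_j^u[\rho_\ell]f(x)$ and to $F(u)=\sum_jT_j^u[\mu_\ell]f(x)$. By Minkowski's inequality, the left sides of \eqref{oscM} and \eqref{oscH} are at most twice the suprema over $q\in\cQ$ of
\[
\Big\|\max_{v\in V}\max_j|T_j^v[q]f|\Big\|_p
\quad\text{and}\quad
\Big\|\Big(\sum_{v\in V}\Big|\sum_jT_j^v[q]f\Big|^2\Big)^{1/2}\Big\|_p,
\]
respectively. The first is bounded by the left side of Lemma \ref{square}. So is the second, up to a factor $O(\Lambda)$, by the first identity in \eqref{repro} and (LP) with values in $\ell^2(V)$. This proves Proposition \ref{osc}.\qed

\section{Proof of Lemma \ref{smooth}}\label{sec:smooth}

Let $h=\frac12(\one_{[0,1)}-\one_{[1,2)})$ and $h_k=2^kh(2^k\cdot)$. The factor $\sqrt{\log\fN(U)}$ comes from the following inequality on the line.

\begin{lem}\label{haar}
For a finite family of functions $g_{k,n}\in L^p(\R)$, with $k\in\Z$ and $1\le n\le N$,
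\[
\Big\|\max_n\Big|\sum_kh_k*g_{k,n}\Big|\Big\|_p\lc\Lambda\sqrt{\log(1+N)}\,
\Big\|\Big(\sum_k\max_n|g_{k,n}|^2\Big)^{1/2}\Big\|_p.
\]
\end{lem}

\begin{proof}
Let $r\in(1,2]$ have conjugate exponent $r'=2+\log N$. We use the uniform convexity inequality \cite{BCL}
\begin{equation}\label{convex}
\|z\|_r^2+(r-1)\|w\|_r^2\le\tfrac12\big(\|z+w\|_r^2+\|z-w\|_r^2\big),\qquad z,w\in\C^N.
\end{equation}
(To verify it, assume by density that no coordinate of $y=z+tw$ vanishes for real $t$. Then $\partial_t^2\|y\|_r^2\ge2(r-1)\|y\|_r^{2-r}\sum_n|y_n|^{r-2}|w_n|^2$, which is at least $2(r-1)\|w\|_r^2$ by H\"older's inequality.)

Put $e_k=2^k\one_{[0,2^{-k})}$. Then $e_{k-1}+h_k=e_k$, and $e_{k-1}-h_k$ is a translate of $e_k$. For $F\in L^2(\R;\ell^r_N)$, integration of \eqref{convex} therefore gives
\[
\|e_{k-1}*F\|_{L^2(\ell^r)}^2+(r-1)\|h_k*F\|_{L^2(\ell^r)}^2\le\|e_k*F\|_{L^2(\ell^r)}^2.
\]
The sum over $k$ telescopes, and we obtain
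\[
\sum_k\|h_k*F\|_{L^2(\ell^r)}^2\le(r'-1)\|F\|_{L^2(\ell^r)}^2.
\]
The same holds with $h_k$ reflected. The norms of $\ell_N^{r'}$ and $\ell_N^\infty$ agree up to a factor $e$, so the case $p=2$ of the lemma follows by duality.

Now apply (CZ) with $X=\ell^2(\ell_N^\infty)$ and $Y=\ell_N^\infty$. Its kernel condition holds uniformly in $N$, because
\[
\int_{|x|>2|y|}\sum_k|h_k(x-y)-h_k(x)|\,dx\lc\sum_{k:\,2^k|y|\le2}2^k|y|\lc1.\qedhere
\]
\end{proof}

\begin{lem}\label{symbol}
Suppose that $a\in C^\infty(\R^2\setminus\{0\})$ satisfies $a(2\xi_1,2^b\xi_2)=a(\xi)$ and is constant on each half of the $\xi_2$-axis. Then for $u_1,\dots,u_N>0$ and $f\in\mathcal S(\R^2)$,
\[
\big\|\max_n|T_0^{u_n}[a]f|\big\|_p\le C_a\Lambda^5\sqrt{\log(1+N)}\,\|f\|_p.
\]
\end{lem}

\begin{proof}
Split $f$ according to the sign of $\xi_2$, which costs a factor $O(\Lambda)$. By symmetry it suffices to prove the bound with $\Lambda^4$ when $f\in L^p$ and $\widehat f\in L^1$ is supported in $\{\xi_2\ge0\}$. Subtracting a constant, we may assume that $a(0,\xi_2)=0$ for $\xi_2>0$.

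Let $\tilde\chi\in C_c^\infty(\{1/4<|t|<4\})$ equal $1$ on $\supp\chi$. Let $\phi\in C^\infty(\R)$ equal $1$ on $[0,\infty)$ and $0$ on $(-\infty,-1]$. Since $\widehat h(t)=(1-e^{-it})^2/(2it)$ has no zero with $0<|t|<2\pi$, the function
\[
\psi(\xi)=a(\xi)\,\tilde\chi(\xi_1)\,\phi(\xi_2)/\widehat h(\xi_1)
\]
is smooth. With $P_k$ the operator with multiplier $\chi(2^{-k}\xi_1)$, and $*_1$ convolution in $x_1$, we have
\begin{equation}\label{expand}
T_0^u[a]f=\sum_{k\in\Z}h_k*_1T_k^u[\psi]P_kf.
\end{equation}

For $|\xi_1|\le4$ and $\xi_2\ge1$ we claim that $|\partial^\alpha a(\xi)|\lc_\alpha\xi_2^{-1/b-\alpha_2}$. If $\alpha_1\ge1$, this follows by differentiating $a(\xi)=a(2^{-k}\xi_1,2^{-kb}\xi_2)$, with $2^{kb}\approx\xi_2$. If $\alpha_1=0$, integrate the bound for $\alpha_1=1$ from $\xi_1=0$. A dyadic partition of unity in $\xi_2$ now gives
\[
\psi(\xi)=\sum_{i\ge0}2^{-i/b}\psi_i(\xi_1,2^{-i}\xi_2),
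\]
with the $\psi_i$ in a bounded subset of $C_c^\infty(\R^2)$. Hence $|T_k^u[\psi]g|\lc\Ms g$ for all $k$ and $u$.

Apply Lemma \ref{haar}, for fixed $x_2$, to the partial sums of \eqref{expand}. These converge pointwise, as $\widehat f\in L^1$, so Fatou's lemma gives
\[
\big\|\max_n|T_0^{u_n}[a]f|\big\|_p\lc\Lambda\sqrt{\log(1+N)}\,\Big\|\Big(\sum_k(\Ms P_kf)^2\Big)^{1/2}\Big\|_p.
\]
The last norm is $O(\Lambda^3\|f\|_p)$ by (FS) and (LP).
\end{proof}

We have $S^{(u)}=T_0^u[a]$ with $a(\xi)=\sum_j\mu_0(2^{-j}\xi_1,2^{-jb}\xi_2)$. This function is smooth off the origin, because $\mu_0$ is a Schwartz function with $\mu_0(0)=0$. On the $\xi_2$-axis it coincides with $m$, so by \eqref{hom} it is constant on each half-axis. Thus Lemma \ref{symbol} applies to $a$, and also to $\xi_2\partial_2a$. If $n$ ranges over the $\fN(U)-1$ integers for which $[2^n,2^{n+1}]$ meets $U$, then
\[
\max_{u\in U}|S^{(u)}f|\le\max_n|T_0^{2^n}[a]f|+\int_1^2\max_n|T_0^{2^ns}[\xi_2\partial_2a]f|\,\frac{ds}s.
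\]
Taking $L^p$ norms proves Lemma \ref{smooth}.\qed

\section{Lower bounds for $p\le2$}\label{sec:lower}

\subsection{Covering numbers}
Here we use the test function of \cite{GRSY2}. The operator norms are invariant under linear changes of the variable $x_2$. So we may assume $c_+=1$, and need only bound them below by $c\,\delta^{1-1/p}N(U^1,\delta)^{1/p}$ for $0<\delta<1$.

Put $C_0=1+2b\,5^{b-1}$. Take a smooth $f$ with $0\le f\le1$, equal to $1$ on $[-\delta,\delta]\times[-C_0\delta,C_0\delta]$ and supported in the double of this rectangle. Suppose that $3\le x_1\le4$ and $|x_2-ux_1^b|\le\delta$ for some $u\in U^1$. Then $f(x_1-t,x_2-u\gamma(t))$ equals $1$ for $|t-x_1|\le\delta$ and vanishes for $t\notin[1,6]$. Hence $M^{(u)}f(x)$ and $H^{(u)}f(x)$ are both at least $\delta/3$. A maximal $\delta$-separated subset of $U^1$ shows that such points $x$ form a set of measure $\gc\delta N(U^1,\delta)$. Since $\|f\|_p\lc\delta^{2/p}$, we conclude that
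\begin{equation}\label{knapp}
\|\cM^U\|_{L^p\to L^p}\gc\cK_p(U,\delta),\qquad\|\cH^U\|_{L^p\to L^p}\gc\cK_p(U,\delta).
\end{equation}

\subsection{The number of dyadic scales}
By \eqref{knapp} we have $\|\cH^U\|_{L^p\to L^p}\gc1$, so we may assume that $\fN(U)$ is large. Since $m(\pm1,0)=\mp i\pi$, there is a sign $\epsilon\in\{1,-1\}$ with $m(\epsilon,0)\ne m(0,1)$. Put
\[
\kappa(\xi)=\frac{m(\xi)-m(\epsilon,0)}{m(0,1)-m(\epsilon,0)}.
\]
By continuity and \eqref{hom}, $\kappa(\epsilon,\lambda)$ tends to $0$ as $\lambda\to0+$ and to $1$ as $\lambda\to\infty$. Fix $R\ge2$ such that it is within $1/8$ of these limits for $0<\lambda\le1/R$ and for $\lambda\ge R$, respectively. Choose points $u_k\in U$, $0\le k<2^L$, with $u_k\ge R^2u_{k-1}$ for $k\ge1$. We can do this with $2^L\gc\fN(U)$, and with any $L$ if $\fN(U)=\infty$. Write $G_k=T_0^{u_k}[\kappa]$. The numbers $\kappa_{k,v}=\kappa(\epsilon,Ru_k/u_v)$ satisfy
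\begin{equation}\label{step}
|\kappa_{k,v}-\one_{\{v\le k\}}|\le1/8.
\end{equation}

We attach a subset $E_I$ of $Q=[0,1]^2$ to each dyadic interval $I\subset[0,2^L)$ of length at least $1$, in order of decreasing length, starting with $E_{[0,2^L)}=Q$. Suppose that $E_I$ has been defined and $|I|\ge2$. Let $v(I)\in\Z$ be the midpoint of $I$, and set
\[
f_I(x)=e^{i\langle x,\xi_I\rangle}\one_{E_I}(x),\qquad\xi_I=(\epsilon r,\;r^bR/u_{v(I)}).
\]
Choose $r=r(I)$ so large that
\begin{gather}
|\langle f_I,f_{I'}\rangle|\le4^{-L}\quad\text{for all previously treated }I',\label{c1}\\
\int(\re f_I)_+\ge\tfrac14|E_I|-4^{-L},\label{c2}\\
\|G_kf_I-\kappa_{k,v(I)}f_I\|_2\le4^{-L}\quad\text{for }0\le k<2^L.\label{c3}
\end{gather}
The first two conditions hold for large $r$ by the Riemann--Lebesgue lemma, since $(\cos y)_+\ge\frac14+\frac12\cos y+\frac14\cos2y$. For the third, note that by \eqref{hom} the multiplier of $G_k$ at $\xi_I+\eta$ tends to $\kappa_{k,v(I)}$ for every fixed $\eta$ as $r\to\infty$, and use Plancherel's theorem and dominated convergence. Now attach $\{x\in E_I:\re f_I(x)>0\}$ to the right half of $I$, and the rest of $E_I$ to the left half.

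Each $x\in Q$ lies in exactly one set $E_{[k,k+1)}$; write $k=k(x)$. Then $f_I(x)\ne0$ precisely for the $L$ intervals $I$ with $|I|\ge2$ that contain $k(x)$. For these intervals, $v(I)\le k(x)$ if and only if $\re f_I(x)>0$. Let $f=\sum_If_I$. By \eqref{step},
\[
\re G_{k(x)}f(x)\ge\sum_I(\re f_I(x))_+-\frac L8-\sum_{k,I}|G_kf_I(x)-\kappa_{k,v(I)}f_I(x)|.
\]
Integrate over $Q$, using \eqref{c2}, \eqref{c3} and $\sum_I|E_I|=L$, the sum being over $|I|\ge2$. This gives
\[
\big\|\max_k|G_kf|\big\|_p\ge\int_Q\max_k|G_kf|\ge\frac L8-2.
\]
On the other hand, $f$ is supported in $Q$ and $p\le2$, so $\|f\|_p\le\|f\|_2\le\sqrt{L+1}$ by \eqref{c1}. The finitely many $G_k$ are bounded on $L^2$, so we may replace $f$ by an $L^2$ approximation in $C_c^\infty(Q)$, with arbitrarily small loss. Since $\max_k|G_kf|\lc\cH^Uf+|f|$, we obtain
\[
\|\cH^U\|_{L^p\to L^p}+1\gc\sqrt L
\]
for large $L$. Together with \eqref{knapp}, this proves the lower bounds in Theorems \ref{thmM} and \ref{thmH}.\qed

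\begin{thebibliography}{99}

\bibitem{BCL} K. Ball, E. A. Carlen, E. H. Lieb. \emph{Sharp uniform convexity and smoothness inequalities for trace norms.} Invent. Math. 115 (1994), 463--482.

\bibitem{Car} A. Carbery. \emph{Differentiation in lacunary directions and an extension of the Marcinkiewicz multiplier theorem.} Ann. Inst. Fourier (Grenoble) 38 (1988), 157--168.

\bibitem{CWW} S.-Y. A. Chang, J. M. Wilson, T. H. Wolff. \emph{Some weighted norm inequalities concerning the Schr\"odinger operators.} Comment. Math. Helv. 60 (1985), 217--246.

\bibitem{DR} J. Duoandikoetxea, J. L. Rubio de Francia. \emph{Maximal and singular integral operators via Fourier transform estimates.} Invent. Math. 84 (1986), 541--561.

\bibitem{Gra} L. Grafakos. \emph{Classical Fourier Analysis.} Third edition, Graduate Texts in Mathematics 249, Springer, 2014.

\bibitem{GHS} L. Grafakos, P. Honz\'ik, A. Seeger. \emph{On maximal functions for Mikhlin--H\"ormander multipliers.} Adv. Math. 204 (2006), 363--378.

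\bibitem{GHLR} S. Guo, J. Hickman, V. Lie, J. Roos. \emph{Maximal operators and Hilbert transforms along variable non-flat homogeneous curves.} Proc. Lond. Math. Soc. (3) 115 (2017), 177--219.

\bibitem{GRSY1} S. Guo, J. Roos, A. Seeger, P.-L. Yung. \emph{A maximal function for families of Hilbert transforms along homogeneous curves.} Math. Ann. 377 (2020), 69--114. arXiv:1902.00096.

\bibitem{GRSY2} S. Guo, J. Roos, A. Seeger, P.-L. Yung. \emph{Maximal functions associated with families of homogeneous curves: $L^p$ bounds for $p\le2$.} Proc. Edinb. Math. Soc. (2) 63 (2020), 398--412. arXiv:1906.05997.

\bibitem{Kar} G. A. Karagulyan. \emph{On unboundedness of maximal operators for directional Hilbert transforms.} Proc. Amer. Math. Soc. 135 (2007), 3133--3141.

\bibitem{MR} G. Marletta, F. Ricci. \emph{Two-parameter maximal functions associated with homogeneous surfaces in $\R^n$.} Studia Math. 130 (1998), 53--65.

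\bibitem{MTX} T. Mart\'inez, J. L. Torrea, Q. Xu. \emph{Vector-valued Littlewood--Paley--Stein theory for semigroups.} Adv. Math. 203 (2006), 430--475.

\bibitem{MSZ} M. Mirek, E. M. Stein, P. Zorin-Kranich. \emph{A bootstrapping approach to jump inequalities and their applications.} Anal. PDE 13 (2020), 527--558.

\bibitem{NSW} A. Nagel, E. M. Stein, S. Wainger. \emph{Differentiation in lacunary directions.} Proc. Nat. Acad. Sci. U.S.A. 75 (1978), 1060--1062.

\bibitem{Pis} G. Pisier. \emph{Martingales with values in uniformly convex spaces.} Israel J. Math. 20 (1975), 326--350.

\bibitem{SWW} A. Seeger, S. Wainger, J. Wright. \emph{Pointwise convergence of spherical means.} Math. Proc. Cambridge Philos. Soc. 118 (1995), 115--124.

\bibitem{Wan} R. Wan. \emph{Sharp maximal function estimates for Hilbert transforms along monomial curves in higher dimensions.} arXiv:2305.09110.

\end{thebibliography}

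\end{document}
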